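# McShane identities for positive representations from the Lebesgue density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Huang–Sun McShane identities for positive representations into $\mathrm{PGL}_n(\mathbb R)$. It uses neither the Birman–Series theorem nor any regularity of the boundary map. One argument covers all ranks and all boundary monodromies. In particular it proves the identity for unipotent boundary and $n\ge4$, which Huang and Sun conjectured.

## 1. Introduction

McShane's identity for cusped hyperbolic surfaces [McS] was extended to bordered surfaces by Mirzakhani [Mi] and Tan–Wong–Zhang [TWZ], and to Hölder cross ratios by Labourie–McShane [LM]. Huang and Sun [HS] found an explicit identity for each simple root length of a positive representation into $\mathrm{PGL}_n(\mathbb R)$. They proved:

* **(A)** the identity for all $n$ when the boundary monodromy is loxodromic [HS, Theorems 1.8, 7.19, 7.28];
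* **(B)** the identity for $n=3$ when it is unipotent [HS, Theorems 1.4, 1.7, 5.25];
* **(C)** an inequality for all $n$ when it is unipotent [HS, Theorems 1.13, 7.29].

They conjectured equality in (C). I know of no other proof of (A) or (B), and no earlier proof of the conjecture.

The summands are the lengths of the gaps between simple geodesics leaving a puncture. The difficulty is to show that the gaps have full measure. For (A), Huang and Sun follow [LM] and combine the Birman–Series theorem [BS] with Hölder regularity coming from the Anosov property. For (B), they prove a Birman–Series theorem for convex projective surfaces, using work of Marquis, Benoist and Benoist–Hulin. Bowditch [Bo] avoided the Birman–Series theorem for the hyperbolic punctured torus, but the extension of his method to higher genus [LT] uses it.

**What is new.** We replace both arguments by Proposition 3. Rescale near a point outside the gaps. Since self-crossing is an open condition, a piece of a gap appears at arbitrarily small scales. By total positivity, that piece has a definite relative size. So the complement of the gaps has no density point. This proves (A), (B) and equality in (C) together.

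The description of the gaps (Lemma 2) and the determinant formula (Lemma 4) are known, and we include short proofs. No result of [HS] is used. The other results of that paper, such as geodesic sparsity and Fuchsian rigidity, are not reproved here.

## 2. Statement

### The surface

Let $S=\mathbb H^2/\Gamma$ be an oriented finite-area hyperbolic surface with a distinguished cusp $p$. The metric is auxiliary: every puncture is a cusp, whatever the monodromy of the representation. Normalize so that $x=\infty\in S^1=\mathbb R\cup\{\infty\}$ lies over $p$ and its stabilizer is generated by $\alpha(z)=z-1$. For $g\ne1$, let $g^+,g^-$ be its attracting and repelling fixed points, which coincide if $g$ is parabolic.

Suppose that $y\in\Gamma x$ and that the geodesic $(x,y)$ projects to a simple arc. Truncate the arc at a short horocycle, and close it up along either of the two horocyclic segments between its ends. This gives the two cuffs of an embedded pair of pants containing $p$, oriented parallel to the arc. They lift to elements $\beta,\gamma\in\Gamma$ with $\beta x=\gamma x=y$.

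The geodesics $(\gamma^{-1}x,x)$ and $(\beta^{-1}x,x)$ are the two nearest lifts of the arc arriving at $x$, one on each side of $(x,y)$. We name the cuffs so that
$$\gamma^{-1}x<y<\beta^{-1}x=\gamma^{-1}x+1,\qquad\text{and hence}\quad\beta=\gamma\alpha. \tag{1}$$
Let $\mathcal P$ be the set of these pairs $(\beta,\gamma)$, and $\mathcal H$ the set of individual cuffs, both modulo conjugation by $\alpha$. These are the boundary-parallel pairs of pants and of half-pants of [HS].

### Positivity

A basis $\mathbf f_1,\dots,\mathbf f_n$ of $\mathbb R^n$ is *adapted* to a complete flag $F$ if $F^j=\langle\mathbf f_1,\dots,\mathbf f_j\rangle$ for all $j$. Given such a basis, let $E$ be the flag of the reversed basis and $U$ the upper unitriangular group. Each flag transverse to $F$ is $uE$ for a unique $u\in U$. Let $U_{>0}\subset U$ be the set where every minor not identically zero on $U$ is positive.

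A tuple $(F,F_1,\dots,F_m)$ is *positive* if, in some basis adapted to $F$, we have $F_j=u_jE$ with all $u_j^{-1}u_{j+1}\in U_{>0}$.

For flags $F,G,H$ with adapted bases $\mathbf f,\mathbf g,\mathbf h$, and $j+k+l=n$, put
$$[j,k,l]=\det(\mathbf f_1,\dots,\mathbf f_j,\mathbf g_1,\dots,\mathbf g_k,\mathbf h_1,\dots,\mathbf h_l).$$
The *triple ratios*, for $j,k,l\geq1$, are
$$T_{j,k,l}(F,G,H)=\frac{[j+1,k,l-1]\,[j-1,k+1,l]\,[j,k-1,l+1]}{[j+1,k-1,l]\,[j,k+1,l-1]\,[j-1,k,l+1]}.$$

We use three basic facts. The first two are in [FG], and the third is immediate from the Cauchy–Binet formula.

* **(P1)** Positivity is invariant under cyclic permutation.
* **(P2)** The flags of a positive triple, in any order, have nonzero brackets and positive triple ratios.
* **(P3)** If $u\in U_{>0}$ and $v\in\overline{U_{>0}}$, then $uv,vu\in U_{>0}$.

Throughout, $\rho:\Gamma\to\mathrm{PGL}_n(\mathbb R)$ is a representation, and $\xi$ is a $\rho$-equivariant map from $S^1$ to flags that sends cyclically ordered tuples to positive tuples. We do not assume that $\xi$ is continuous. Inside projective invariants we write $z$ for $\xi(z)$.

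Section 7 explains why this setting includes that of [HS]. In fact every positive representation in the sense of Fock–Goncharov admits such a map [FTWZ, Theorem 2], though we do not need this.

### The invariants

Fix $1\le i<n$ and put $a=n-i$. Given a basis adapted to $F$, define a coordinate on the flags transverse to $F$ by
$$t(uE)=u_{a,a+1}.$$
The difference $P(F;G,H)=t(H)-t(G)$ is the $i$-th Goncharov–Shen character [GS]. If $v\in U$ and $D=\operatorname{diag}(D_1,\dots,D_n)$, then
$$vD\cdot uE=v(DuD^{-1})E,\qquad\text{so}\qquad t(vD\cdot G)=\frac{D_a}{D_{a+1}}\,t(G)+v_{a,a+1}. \tag{2}$$
Thus a change of adapted basis changes $t$ by an affine map, and
$$B(F;G,H,K)=\frac{P(F;G,K)}{P(F;G,H)}$$
is a projective invariant. It is continuous wherever it is defined.

For $g\neq1$, lift $\rho(g)$ to a matrix of determinant $\pm1$. Let $\lambda_j(g)$ be the modulus of its eigenvalue on $\xi(g^+)^j/\xi(g^+)^{j-1}$. Put
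$$\ell_j(g)=\log\frac{\lambda_j(g)}{\lambda_{j+1}(g)},\qquad \ell=\ell_{n-i}(\alpha^{-1}).$$
If $\rho(\alpha)$ is unipotent, then $\ell=0$. If it is loxodromic with repelling flag $\xi(x)$, then $\ell$ is its usual $i$-th simple root length.

For a triple of flags, put
$$\Sigma_i=\sum_{c=0}^{i-1}\prod_{j=1}^{c}T_{n-i,j,i-j},\qquad \Pi_i=\prod_{j=1}^{i-1}T_{n-i,j,i-j}.$$
For $\delta\in\Gamma$ with $\delta x\ne x$, put
$$\kappa_i(\delta)=\log\frac{\Sigma_i(\delta x,\delta^+,x)\;\Pi_{n-i}(\delta^+,x,\delta x)}{\Sigma_i(x,\delta x,\delta^+)\;\Pi_i(\delta x,\delta^+,x)},\qquad L(\delta)=\ell_i(\delta)+\kappa_i(\delta).$$
Finally, for $(\beta,\gamma)\in\mathcal P$ and $y=\gamma x$, put
$$d_i=\log\bigl(-B(x;y,\beta^+,\gamma^+)\bigr),\qquad e_i=\log\bigl(-B(y;x,\gamma^+,\beta^+)\bigr),$$
$$\phi_i=\log\frac{\cosh(e_i/2)}{\cosh(d_i/2)},\qquad Z(\beta,\gamma)=\exp\Bigl(\phi_i+\frac{L(\beta)+L(\gamma)}2\Bigr).$$
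These are the invariants of [HS]. To match their expression for $\kappa_i$, use $T_{j,k,l}(F,G,H)=T_{k,l,j}(G,H,F)$.

**Theorem.** *If $\ell=0$, then*
$$\sum_{(\beta,\gamma)\in\mathcal P}\frac1{1+Z(\beta,\gamma)}=1,\qquad \sum_{\delta\in\mathcal H}\frac{|r(\delta)|}{1+e^{L(\delta)}}=1. \tag{3}$$
*If $\ell\ne0$, then*
$$\sum_{(\beta,\gamma)\in\mathcal P}\log\frac{e^{\ell/2}+Z(\beta,\gamma)}{e^{-\ell/2}+Z(\beta,\gamma)}=\ell,\qquad \sum_{\delta\in\mathcal H}\left|\log\frac{e^{r(\delta)\ell}+e^{L(\delta)}}{1+e^{L(\delta)}}\right|=|\ell|. \tag{4}$$
*Here $r(\delta)$, defined in (5) below, is the signed share of the puncture occupied by the half-pants $\delta$.*

## 3. A monotone coordinate

The map $u\mapsto u_{a,a+1}$ is a homomorphism $U\to\mathbb R$, and it is positive on $U_{>0}$. So $t$ is strictly monotone along any positive tuple starting at $F$. Part (b) of the next lemma is a form of the familiar nesting of positive "diamonds" (compare [GLW]).

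**Lemma 1.**

(a) *For each $w\in S^1$ there is a basis adapted to $\xi(w)$ such that, writing $\xi(z)=u(z)E$, we have $u(z)^{-1}u(z')\in U_{>0}$ whenever $z<z'$ in $S^1\setminus\{w\}$. In particular $t\circ\xi$ is strictly increasing.*

(b) *If $x',w_1,w_2,w_3\in S^1$ are distinct and $x_k\to x'$, then a subsequence of $B(x_k;w_1,w_2,w_3)$ has a finite nonzero limit.*

*Proof.* (a) Choose a basis that works for one pair $z_0<z_0'$. For any other pair, positivity and (P3) give a basis that works for both pairs. By (2), the change of basis conjugates all the matrices $u(z)^{-1}u(z')$ by a single diagonal matrix. Its entries have the same sign, because both bases work for $z_0,z_0'$. Hence it preserves $U_{>0}$, and the first basis works for both pairs.

(b) We claim that a subsequence of $\xi(x_k)$ converges to a flag $F$ which, put in the position of $x'$, forms a positive quadruple with the $\xi(w_j)$. The claim is symmetric in the $w_j$, so assume $w_2<x'<w_3$ in $S^1\setminus\{w_1\}$, and apply (a) at $w_1$. Choose $v,v'$ with $w_2<v<x_k<v'<w_3$ for large $k$. The matrices
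$$u(v)^{-1}u(x_k)\qquad\text{and}\qquad u(x_k)^{-1}u(v')$$
have nonnegative entries, unit diagonal and constant product. So they are bounded, and $u(x_k)\to u$ along a subsequence. By (P3), both $u(w_2)^{-1}u$ and $u^{-1}u(w_3)$ lie in $U_{>0}$. This proves the claim with $F=uE$.

By (P1), the three flags $\xi(w_j)$ are transverse to $F$ and have distinct $t$-coordinates relative to $F$. So $B$ is defined and nonzero at the limiting quadruple. ∎

For hyperbolic $g$, apply (a) at $g^+$. The affine map (2) induced by $g$ fixes the coordinate of $g^-$ and moves the other coordinates away from it, so its slope exceeds $1$. This holds for every $i$. Thus $\lambda_1(g)>\dots>\lambda_n(g)$, and the $\ell_j(g)$ are the usual simple root lengths.

From now on use a basis given by (a) at $x$, and write $t(z)=t(\xi(z))$. Then $t:\mathbb R\to\mathbb R$ is strictly increasing, and (2) gives $t(\alpha z)=e^{-\ell}t(z)+\text{const}$. We normalize it as follows.

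* If $\ell=0$, scale $t$ so that $t(\alpha z)=t(z)-1$, and put $\theta=t$.
* If $\ell\ne0$, translate $t$ so that $t(\alpha z)=e^{-\ell}t(z)$. Since $t(\alpha z)<t(z)$, the function $t$ has the sign of $\ell$. Put $\theta=\ell^{-1}\log|t|$.

In both cases $\theta$ is increasing and $\theta(\alpha z)=\theta(z)-1$. Define
$$r(\delta)=\theta(\delta^{-1}x)-\theta(\delta x). \tag{5}$$

## 4. The gaps

Call a geodesic in $\mathbb H^2$ *nonsimple* if it crosses one of its $\Gamma$-translates. Let $N$ be the set of $z\in\mathbb R$ for which $(x,z)$ is nonsimple. If $gx\ne x$, let $I_g$ be the open interval between $gx$ and $g^+$.

The following description is McShane's [McS]. As in [GR] and [TWZ], we obtain it by studying the nonsimple geodesics.

**Lemma 2.**

(a) *If $gx\neq x$, then $(x,z)$ crosses $(gx,gz)$ if and only if $z\in I_g\cup I_{g^{-1}}$.*

(b) *The map $\delta\mapsto I_\delta$ is a bijection from the cuffs $\delta\in\Gamma$ to the components of $N$.*

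*Proof.* (a) There is no crossing if $z=g^{-1}x$. Otherwise, crossing means $(z-gx)(z-gz)<0$, and
$$(z-gx)(z-gz)=\frac{(z-gx)(z-g^+)(z-g^-)}{z-g^{-1}x}.$$
The points $gx,g^+,g^-,g^{-1}x$ occur monotonically on $\mathbb R$, which gives (a).

(b) Let $\delta$ be a cuff. Then $I_\delta\subset N$ by (a), and $\delta x\notin N$ by definition. Consider the path that descends from $p$ towards the horocyclic segment of the cuff and then spirals onto the cuff inside a thin collar. It is embedded, and it has a lift running from $x$ to $\delta^+$. Its lifts are disjoint, so their pairs of endpoints are unlinked. Hence $\delta^+\notin N$, and $I_\delta$ is a component of $N$.

A cuff is not homotopic into $p$, so $\delta x$ is the only endpoint of $I_\delta$ in $\Gamma x$. By (1), the two cuffs sharing this endpoint give intervals on opposite sides of it. So the map is injective.

Now let $z\in N$. Follow the projection of $(x,z)$ from $p$ until it first meets itself. This traces an embedded lasso, consisting of a stem and a loop. Let $\delta\in\Gamma$ carry the first passage of $(x,z)$ over the meeting point to the second. Then $(x,z)$ crosses its $\delta$-translate, so $\delta x\neq x$ and $z\in I_\delta\cup I_{\delta^{-1}}$.

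One boundary component of a thin neighbourhood of the lasso is a simple arc that runs down the stem, round the loop and back to $p$. It lifts to an arc from $x$ to $\delta x$, and closing it up across the stem gives $\delta$. An essential simple arc is isotopic to its geodesic representative, so $\delta$ is a cuff. Reversing the arc shows that $\delta^{-1}$ is a cuff too. So the map is surjective. ∎

The calculation in (a) works with any point of $S^1$ placed at $\infty$. So for every $x'\in S^1$ there is an interval of points $w$ such that $(x',w)$ is nonsimple.

## 5. The gaps have full measure

Let $R$ be the convex hull of $t(\mathbb R)$. For a cuff $\delta$, let $J_\delta$ be the closed interval between $t(\delta x)$ and $t(\delta^+)$. By Lemma 2 these intervals have disjoint interiors.

**Proposition 3.** *The set $X=R\setminus\bigcup_\delta J_\delta$ has Lebesgue measure zero.*

*Proof.* Lemma 2(b) gives:

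$(*)$ if the open interval between $w$ and $w'$ lies in $N$, then the closed interval between $t(w)$ and $t(w')$ misses $X$.

Let $s\in X$. By the Lebesgue density theorem, it suffices to show that $s$ is not a density point of $X$. Put $z=\sup\{w:t(w)\le s\}$, so that
$$t(w)<s<t(w')\qquad\text{whenever } w<z<w'.$$

If a parabolic $g$ fixed $z$, then $I_g$ and $I_{g^{-1}}$ would be intervals in $N$ ending at $z$ from opposite sides, and $(*)$ would give $s\notin X$. So $z$ is not a parabolic fixed point. Since $S$ has finite area, the projection of $(x,z)$ returns to a fixed compact set at arbitrarily large times.

There are therefore $\varepsilon_k\downarrow0$ and $g_k\in\Gamma$ such that $g_k(z+\varepsilon_k\sqrt{-1})$ stays in a compact subset of $\mathbb H^2$. After passing to a subsequence, the Möbius maps $w\mapsto g_k(z+\varepsilon_kw)$ converge to some $h\in\mathrm{PSL}_2(\mathbb R)$. Put $x'=h(\infty)$. Then
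$$g_kx\to x',\qquad g_k^{-1}w=z+\varepsilon_k\bigl(h^{-1}w+o(1)\bigr)\quad\text{for } w\ne x'. \tag{6}$$

Choose $w_1\ne h(0)$ with $(x',w_1)$ nonsimple. Crossing a given translate is an open condition on the endpoints. So we can choose $w_2$ close to $w_1$ such that:

* $h^{-1}w_2$ lies strictly between $h^{-1}w_1$ and $0$;
* for all large $k$, the geodesic $(g_kx,w)$ is nonsimple for every $w$ in the short arc from $w_1$ to $w_2$.

Also choose $w_3$ with $h^{-1}w_3$ on the other side of $0$, and put $z_j^k=g_k^{-1}w_j$.

By (6), the points $z_j^k$ tend to $z$, and for large $k$ the points $z_1^k,z_2^k,z,z_3^k$ are in strictly monotone order. The interval between $z_1^k$ and $z_2^k$ lies in $N$. Let $Q_k$ be the interval between $t(z_1^k)$ and $t(z_3^k)$, and let $Q_k'$ be its subinterval between $t(z_1^k)$ and $t(z_2^k)$. Then $s\in Q_k$, while $Q'_k$ misses $X$ by $(*)$. By invariance of $B$,
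$$\frac{|Q_k'|}{|Q_k|}=B(x;z_1^k,z_3^k,z_2^k)=B(g_kx;w_1,w_3,w_2).$$
By Lemma 1(b), this ratio is bounded below by a positive constant along a subsequence.

Finally, $|Q_k'|\to0$, because $z_1^k$ and $z_2^k$ approach $z$ from the same side and $t$ is monotone. Hence $|Q_k|\to0$ along the subsequence. So $X$ omits a fixed proportion of arbitrarily short intervals containing $s$, and $s$ is not a density point. ∎

## 6. The size of a gap

The next formula is [HS, Proposition 7.18]. Our proof condenses theirs and includes a derivation of the expansion (7), which is due to Goncharov and Shen [GS, Lemma 3.1].

**Lemma 4.** *If $\delta x\ne x$, then*
$$t(\delta^{-1}x)-t(\delta^+)=e^{L(\delta)}\bigl(t(\delta^+)-t(\delta x)\bigr).$$

*Proof.* First let $(F,G,H)$ be any triple with nonzero brackets. For $b+c=i$, the space $G^b\oplus H^c$ contains a unique vector of the form $\mathbf f_{a+1}+t_c\mathbf f_a+(\text{an element of }F^{a-1})$. We have $P(F;G,H)=t_i-t_0$. For $b\ge1$, set
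$$\omega(v,w)=\det(\mathbf f_1,\dots,\mathbf f_{a-1},v,\mathbf g_1,\dots,\mathbf g_{b-1},w,\mathbf h_1,\dots,\mathbf h_c).$$
This is an area form on a two-dimensional quotient of $\mathbb R^n$. We have $t_c=-\omega(\mathbf f_{a+1},\mathbf g_b)/\omega(\mathbf f_a,\mathbf g_b)$, and $t_{c+1}$ is the same expression with $\mathbf h_{c+1}$ in place of $\mathbf g_b$. The three-term Plücker relation gives
$$\nu_c:=t_c-t_{c+1}=\frac{\omega(\mathbf f_a,\mathbf f_{a+1})\,\omega(\mathbf g_b,\mathbf h_{c+1})}{\omega(\mathbf f_a,\mathbf g_b)\,\omega(\mathbf f_a,\mathbf h_{c+1})}=\frac{[a+1,b-1,c]\,[a-1,b,c+1]}{[a,b,c]\,[a,b-1,c+1]}. \tag{7}$$
Thus $\nu_{c-1}/\nu_c=T_{a,i-c,c}$, and
$$\Pi_i=\frac{\nu_0}{\nu_{i-1}},\qquad -P(F;G,H)=\nu_{i-1}\Sigma_i=\nu_0\frac{\Sigma_i}{\Pi_i}. \tag{8}$$

Now take $(F,G,H)=(\xi(x),\xi(\delta x),\xi(\delta^+))$ and $\mathbf g_j=\rho(\delta)\mathbf f_j$, where $|\det\rho(\delta)|=1$. Since $\delta^+$ lies between $\delta x$ and $\delta^{-1}x$, the ratio we seek is positive. Applying $\rho(\delta)$ to its numerator shows that it equals $|P(G;H,F)/P(F;G,H)|$. Put
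$$p_j=\bigl|[n-j,0,j]\bigr|,\quad q_j=\bigl|[0,n-j,j]\bigr|,\quad A=\left|\frac{[a-1,1,i]}{[a,1,i-1]}\right|,\quad A'=\left|\frac{[1,a-1,i]}{[1,a,i-1]}\right|.$$
Applying $\rho(\delta)$ to the columns of $[n-j,0,j]$ gives
$$m_j:=p_j/q_j=\lambda_1(\delta)\cdots\lambda_j(\delta).$$
From (7) we read off the absolute values of the terms we need:

| triple | index | first term | last term |
|---|---|---|---|
| $(F,G,H)$ | $i$ | | $A\,p_{i-1}/p_i$ |
| $(G,H,F)$ | $i$ | $A'q_{i-1}/q_i$ | |
| $(H,F,G)$ | $n-i$ | $p_{i+1}/(A\,p_i)$ | $q_{i+1}/(A'q_i)$ |

By (8),
$$\left|\frac{P(G;H,F)}{P(F;G,H)}\right|=\frac{\Sigma_i(G,H,F)}{\Sigma_i(F,G,H)\,\Pi_i(G,H,F)}\cdot\frac{A'm_i}{A\,m_{i-1}},\qquad \Pi_{n-i}(H,F,G)=\frac{A'm_{i+1}}{A\,m_i}.$$
Eliminating $A'/A$, the ratio is $e^{\kappa_i(\delta)}m_i^2/(m_{i-1}m_{i+1})=e^{\kappa_i(\delta)+\ell_i(\delta)}$. ∎

*Proof of the Theorem.* The change from $t$ to $\theta$ is a diffeomorphism $R\to\mathbb R$. So by Proposition 3, the intervals between $\theta(\delta x)$ and $\theta(\delta^+)$ tile $\mathbb R$ up to a null set. Conjugating $\delta$ by $\alpha$ translates its interval by $-1$. Also $\gamma^+<y<\beta^+$ by (1). Hence
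$$1=\sum_{\delta\in\mathcal H}\bigl|\theta(\delta^+)-\theta(\delta x)\bigr|=\sum_{(\beta,\gamma)\in\mathcal P}\bigl(\theta(\beta^+)-\theta(\gamma^+)\bigr). \tag{9}$$
Lemma 4 says that
$$t(\delta^+)=\frac{t(\delta^{-1}x)+e^{L(\delta)}t(\delta x)}{1+e^{L(\delta)}}.$$
Substituting this in the first sum gives the two identities over $\mathcal H$.

For the second sum, let $s_1,s_2,s_3,s_4>0$ be the successive increments of $t$ along
$$\alpha\beta^+<\gamma^{-1}x<\gamma^+<y<\beta^+.$$
Since $\gamma^{-1}=\alpha\beta^{-1}$, Lemma 4 gives
$$s_1=e^{L(\beta)-\ell}s_4,\qquad s_2=e^{L(\gamma)}s_3. \tag{10}$$
By definition $d_i=\log(s_3/s_4)$. Applying $\gamma^{-1}$ to the four points defining $e_i$ gives $e_i=\log(s_1/s_2)$. Using $s+s'=2\sqrt{ss'}\cosh\bigl(\tfrac12\log(s/s')\bigr)$, we get
$$\frac{t(\gamma^+)-t(\alpha\beta^+)}{t(\beta^+)-t(\gamma^+)}=\frac{s_1+s_2}{s_3+s_4}=e^{-\ell/2}Z. \tag{11}$$
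If $\ell=0$, then $t(\alpha\beta^+)=t(\beta^+)-1$, so $t(\beta^+)-t(\gamma^+)=1/(1+Z)$. If $\ell\ne0$, then $t(\alpha\beta^+)=e^{-\ell}t(\beta^+)$, so
$$\frac{t(\beta^+)}{t(\gamma^+)}=\frac{e^{\ell/2}+Z}{e^{-\ell/2}+Z}.$$
Substituting in (9) completes the proof. ∎

## 7. The statements of Huang and Sun

In [HS], a positive representation comes by definition with a positive equivariant map on the limit set of an auxiliary hyperbolic metric. That metric has cusps at the unipotent boundary components and geodesic boundary at the others.

**Unipotent boundary.** Their map is our $\xi$, we have $\ell=0$, and $|r(\delta)|$ is their half-pants ratio. So (3) gives both inequalities of (C) as equalities, for every $n$.

**The case $n=3$.** Put $\tau(\delta)=\log T_{1,1,1}(x,\delta x,\delta^+)$. Then $\kappa_1=\tau$ and $\kappa_2=-\tau$. For $i=1$, formula (7) shows that $-B$ is the edge function $D_1$ of [HS]. Therefore
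$$d_1=\log D_1(x,y,\beta^+,\gamma^+),\qquad e_1=\log D_1(y,x,\gamma^+,\beta^+)=\log D_2(x,y,\beta^+,\gamma^+).$$
So (3) gives [HS, Theorems 1.7 and 5.25].

On the once-punctured torus, $\mathcal P$ corresponds to the set of oriented simple closed geodesics, and $\beta$ is conjugate to $\gamma$. In the notation of Lemma 4,
$$e^{\tau(\delta)}=\left|\frac{[2,1,0]}{[1,2,0]}\right|\frac{m_2}{m_1}=\left|\frac{[2,1,0]}{[1,2,0]}\right|\lambda_2(\delta).$$
The first factor is the same for $\gamma$ and for $\beta=\gamma\alpha$, because $\rho(\alpha)$ is unitriangular in the basis $\mathbf f$. So $L(\beta)=L(\gamma)$, and (10) and (11) give $Z=e^{L(\gamma)}$. We obtain [HS, Theorem 1.4]:
$$\sum_\gamma\frac1{1+e^{\ell_1(\gamma)+\tau(\gamma)}}=\sum_\gamma\frac1{1+e^{\ell_2(\gamma)-\tau(\gamma)}}=1.$$

**Loxodromic boundary.** Now their map is defined on a Cantor set $\Lambda$. Identifying the two endpoints of each lifted boundary geodesic gives our circle, equivariantly and preserving cyclic order (see [LM, §2.1]).

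The stabilizer of each parabolic point has one generator that moves $S^1$ in the negative direction, as $\alpha$ does. Over that point, choose the repelling fixed point of this generator in $\Lambda$. This defines an equivariant order-preserving section $S^1\to\Lambda$. Composing it with their map gives our $\xi$.

The flag $\xi(x)$ is then repelling for $\rho(\alpha)$, so $\ell$ is their boundary length. By (1), a peripheral $\beta$ moves $S^1$ positively and a peripheral $\gamma$ moves it negatively. So $\xi(\beta^+)$ is always the attracting flag of $\rho(\beta)$. Put
$$\mathcal D(u,v,w)=\log\frac{e^{u/2}+e^{(v+w)/2}}{e^{-u/2}+e^{(v+w)/2}}.$$

* If $\gamma$ is not peripheral, our summand in (4) is their summand $\mathcal D\bigl(\ell,\phi_i+L(\beta),\phi_i+L(\gamma)\bigr)$.
* If $\gamma$ is peripheral, then $\xi(\gamma^+)$ is the attracting flag of $\rho(\gamma^{-1})$. So our $\phi_i$ is their $\phi_i'$, and Lemma 4 gives $L(\gamma)=-L(\gamma^{-1})$. Our summand is $\mathcal D\bigl(\ell,\phi_i'+L(\beta),\phi_i'-L(\gamma^{-1})\bigr)$. This is their ordinary summand plus their boundary correction term.

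Thus the first identity in (4) is [HS, Theorems 1.8 and 7.19], for any number of boundary components.

The second identity becomes [HS, Theorem 7.28] when, for each peripheral $\gamma$, we split $J_\gamma$ at the coordinate of the attracting flag of $\rho(\gamma)$. The two pieces are their boundary term and their half-pants term. Here we use Lemmas 1(a) and 4 for the map on $\Lambda$, where the same proofs apply.
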